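\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Initial vacuum without symmetry, its spatial flatness, and matter creation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the Einstein equations with a scalar field that start from the state of vacuum at zero scale factor are classified without assuming homogeneity or isotropy. In the region seen by one observer, they correspond to the polynomials in three variables of degree less than $\lambda$, where $\lambda(\lambda+3)=-V''/H^{2}$ at the initial vacuum. The universe is spatially flat only when the polynomial is constant, and it is then exactly a Friedmann universe. Flatness is thus forced precisely when $V''\geq-4H^{2}$. Tidal forces stay finite precisely when the degree is at most $\lambda-1$, so that inhomogeneous beginnings with finite tidal forces exist for $V''\leq-10H^{2}$. An infinite universe that approaches the vacuum uniformly in space is a flat Friedmann universe for every $V''\neq0$.
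\end{abstract}

\section{\label{s:i}Introduction}

Whether the universe could have begun with a finite energy density is an old question of relativistic cosmology. The usual candidate for such a beginning is the state of vacuum, $p=-\rho$, from which matter is created as the scale factor $a$ grows \cite{r:g}. It was argued in \cite{r:ts} that the Friedmann equations single out this state, together with spatial flatness, once the density at $a=0$ is required to be finite. That argument presupposes homogeneity and isotropy. It also takes $\dot a=0$ at $a=0$, which leaves aside the open universes with $\dot a\to1$ at a finite time \cite{r:l}. The present work concerns beginnings where $a=0$ lies in the infinite past of the comoving observers.

Such a past is geodesically incomplete \cite{r:bgv}, but it need not be singular. In a flat Friedmann universe, the tidal forces along the incomplete geodesics are governed by the ratio of $dH/dt$ to $a^{2}$, where $H$ is the Hubble parameter. This criterion and its Bianchi I analogue were obtained in \cite{r:yq}, and extendibility in various regularity classes was established in \cite{r:glq}. Less is known without symmetry. The vacuum equation of state has been derived from the existence of special extensions \cite{r:glq,r:lp}. Anisotropic examples, of the open type, have been given by prescribing the metric and reading off the matter \cite{r:lp}. There is also a rigidity theorem for compact slices that expand at least as fast as the vacuum \cite{r:ag}, a condition violated once the vacuum has begun to decay. These results do not determine which solutions of a given matter model begin in the vacuum, or whether they must be spatially flat.

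This note answers both questions for a scalar field with any analytic potential, with no assumption on symmetry or on the topology of space. Several ingredients come from earlier work. The polynomial modes of a test field are the known quasinormal modes of de Sitter space \cite{r:v}, and the gain of damping by differentiation is the red-shift argument of \cite{r:w}. The values $V''=-n(n+3)H^{2}$ are familiar from the theory of instantons \cite{r:hw}. The expansion used below is modeled on late-time expansions \cite{r:sr}, and the hyperbolic systems are versions of those in \cite{r:f,r:fs}. What is new is the classification for the full nonlinear equations and the sharp thresholds that follow from it.

\section{\label{s:iu}Initial universe and its spatial flatness}

\subsection{\label{s:f}Formulation and results}

With $8\pi G=c=1$ and signature $(-,+,+,+)$, the field equations are
\begin{equation}
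R_{ab}=\nabla_{a}\phi\nabla_{b}\phi+V(\phi)g_{ab},\qquad \Box\phi=V'(\phi),
\label{eq:ein}
\end{equation}
where $V$ is real analytic. A vacuum is a critical point of $V$ with $V=3H^{2}>0$. Let the origin of $\phi$ and the unit of length be chosen so that the vacuum is $\phi=0$ and $H=1$. Let $m^{2}=V''(0)$, and let $\lambda$ be the largest real part of the roots $s$ of
\begin{equation}
s(s+3)+m^{2}=0.
\label{eq:lam}
\end{equation}
Thus $\lambda>0$ exactly when $m^{2}<0$. The metric of the vacuum is
\begin{equation}
g_{0}=-dt^{2}+a^{2}|dx|^{2}=-dt^{2}+|dy-y\,dt|^{2},\qquad a=e^{t},\quad y=ax.
\label{eq:g0}
\end{equation}
Below, $\partial_{i}=\partial/\partial y^{i}$ and $\Delta=\partial_{i}\partial_{i}$, while $\D=\partial_{t}+y\cdot\partial$ is the time derivative at fixed $x$.

The observer at $x=0$ sees only the region $|y|<1$. Everything will take place in a slightly larger region, the \emph{tube} $t\leq t_{0}$, $|y|\leq r$, with some $r>1$. We write $F=\OO(e^{\nu t})$ if $F$ and each of its derivatives in $(t,y)$ are bounded on the tube by a multiple of $e^{\nu t}$. We write $F=\oo(1)$ if $F$ and each of these derivatives tend to zero uniformly as $t\to-\infty$. The symbols $O$ and $o$ refer to $F$ alone. The time $t_{0}$ is decreased whenever necessary.

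A \emph{vacuum beginning} is a smooth solution of Eqs. (\ref{eq:ein}) on a tube such that
\begin{equation}
g-g_{0}=\oo(1),\qquad \phi=\oo(1).
\label{eq:beg}
\end{equation}
No gauge condition or rate of convergence is imposed, with one exception. If $\lambda$ is one of $0,1,2,\dots$, we also require that $\phi=O(a^{\epsilon})$ for some $\epsilon>0$.

A solution in the synchronous form
\begin{equation}
g=-dt^{2}+a^{2}h_{ij}\,dx^{i}dx^{j},\qquad h_{ij}=\delta_{ij}+\chi_{ij},
\label{eq:syn}
\end{equation}
is denoted by $U=(\chi,\phi)$. The following statements will be proved.

\medskip
\noindent\textbf{(A)} \emph{To each real polynomial $P(x)$ of degree less than $\lambda$ (only to $P=0$ if $\lambda\leq0$) there corresponds a vacuum beginning $U_{P}$, defined at early times on a tube of any radius. Different polynomials give different $U_{P}$. Conversely, after a change of coordinates and an arbitrarily small decrease of $r$, every vacuum beginning coincides at early times with some $U_{P}$.}

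\medskip
\noindent\textbf{(B)} \emph{The slices $t=\mathrm{const}$ of $U_{P}$ are flat if and only if $P$ is constant, and $U_{P}$ is then a flat Friedmann universe. Otherwise $U_{P}$ is not a Friedmann universe in any slicing. Hence all vacuum beginnings are flat Friedmann universes if and only if $\lambda\leq1$, that is, $V''\geq-4H^{2}$.}

\medskip
\noindent\textbf{(C)} \emph{Let $P\neq0$ have degree $d$, and put $\mu=\lambda-d$. The curvature of $U_{P}$ is bounded in parallel frames along every past-directed causal geodesic if and only if $\mu\geq1$. If $\mu>2$, then $U_{P}$ extends through $a=0$ as a $C^{2}$ solution of Eqs. (\ref{eq:ein}) that is the exact vacuum on the other side.}

\medskip
\noindent\textbf{(D)} \emph{Let $V''\neq0$, and let a solution be defined for $t\leq t_{0}$ and all $x\in\mathbb{R}^{3}$. Suppose that Eqs. (\ref{eq:beg}) hold on the tubes about all comoving lines $x=x_{0}$, uniformly in $x_{0}$. Then, before some time $t_{1}$, the solution is locally a flat Friedmann universe. No rate of convergence is needed here for any $\lambda$.}

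\subsection{\label{s:mo}Mathematical observations}

Let $\|\cdot\|$ be the $L^{2}$ norm on the ball $|y|\leq r$. Suppose that $F$ is bounded with all derivatives and that $\|F\|=O(e^{\nu t})$ with $\nu>0$. Then $F=\OO(e^{\nu't})$ for every $\nu'<\nu$, by the Gagliardo--Nirenberg inequality on the blocks $[t-1,t]\times\{|y|\leq r\}$. This step will be called interpolation.

We shall meet several systems of the form
\begin{equation}
\D\Psi+[A^{i}+\oo(1)]\,\partial_{i}\Psi=[B+\oo(1)]\,\Psi+S.
\label{eq:sys}
\end{equation}
Here $A^{i}$ and $B$ are constant matrices, the coefficients of $\partial_{i}\Psi$ are symmetric, and $|A^{i}\xi_{i}|\leq|\xi|$. Let $\beta$ be the largest eigenvalue of the symmetric part of $B$, and let $\partial^{j}\Psi$ be the collection of the $y$-derivatives of order $j$. Since $\partial^{j}\D=(\D+j)\partial^{j}$, integration by parts gives
\begin{equation}
\frac12\frac{d}{dt}\|\partial^{j}\Psi\|^{2}\leq\Big(\frac32+\beta-j\Big)\|\partial^{j}\Psi\|^{2}+\delta(t)\|\Psi\|_{H^{j}}^{2}+\|\partial^{j}\Psi\|\,\|\partial^{j}S\|.
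\label{eq:en}
\end{equation}
The function $\delta(t)$ decreases to zero as $t\to-\infty$, and it vanishes if the $\oo(1)$ terms are absent. The boundary term has been dropped because the matrix $r+A^{i}y^{i}/r+o(1)$ is positive on $|y|=r$. This is the reason for taking $r>1$.

Let us first show that $\phi$ decays exponentially in any vacuum beginning. Take an orthonormal frame $(e_{0},e_{I})=(\D,\partial_{I})+\oo(1)$ with $e_{0}$ normal to the slices, and put $\Psi=(\phi,e_{0}\phi,e_{I}\phi)=(\phi,\pi,\pi_{I})$. The wave equation and the commutators $[e_{0},e_{I}]$, multiplied by the lapse, give a system (\ref{eq:sys}) with $S=0$. Its constant part is
\begin{equation}
\D\phi=\pi,\qquad \D\pi-\partial_{I}\pi_{I}=-3\pi-m^{2}\phi,\qquad \D\pi_{I}-\partial_{I}\pi=-\pi_{I}.
\label{eq:sc}
\end{equation}
The eigenvalues of $B$ are thus $-1$ and the two roots of Eq. (\ref{eq:lam}).

Fix an integer $M\geq|\beta|+5$. Let $J(t)$ be the vector of the derivatives of $\Psi$ of order at most $M-3$ at $y=0$, and let
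\[
E^{2}=\sum_{j=M-2}^{M}\|\partial^{j}\Psi\|^{2},\qquad X=|J|+E.
\]
By the Sobolev inequality, $\sup|\partial^{M-2}\Psi|\leq CE$. Taylor's formula then shows that $X$ is equivalent to $\|\Psi\|_{H^{M}}$. Since $X$ is bounded, Eq. (\ref{eq:en}) gives, for $t\leq T$,
\begin{equation}
E(t)^{2}\leq C\delta(T)\int_{-\infty}^{t}e^{-2(t-s)}X(s)^{2}\,ds.
\label{eq:top}
\end{equation}
Differentiating Eq. (\ref{eq:sys}) at $y=0$ gives $dJ/dt=\mathcal{B}J+O(E+\delta X)$. The matrix $\mathcal{B}$ is block triangular, with diagonal blocks $B-j$, $0\leq j\leq M-3$. If $\lambda\neq0,1,2,\dots$, it has no eigenvalue on the imaginary axis. Integrating the stable part from $-\infty$ and the unstable part from $T$, we obtain, for some $c\in(0,1)$,
\begin{equation}
|J(t)|\leq Ce^{c(t-T)}+C\int_{-\infty}^{T}e^{-c|t-s|}\,[E(s)+\delta(T)X(s)]\,ds.
\label{eq:jet}
\end{equation}
For $0<\epsilon<c$ and $\eta>0$, let $X_{\eta}$ be the supremum over $t\leq T$ of $X/(e^{\epsilon(t-T)}+\eta)$. It is finite, and Eqs. (\ref{eq:top}) and (\ref{eq:jet}) imply $X_{\eta}\leq C+C\delta(T)^{1/2}X_{\eta}$, with $C$ independent of $\eta$ and $T$. Taking $T$ early enough and letting $\eta\to0$ gives $X=O(e^{\epsilon t})$.

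For the excluded values of $\lambda$, such a decay of $\phi$ is part of the definition. In all cases, interpolation gives $\phi=\OO(e^{\epsilon t})$. Here and below, $\epsilon>0$ may be decreased from one step to the next.

The Weyl tensor is treated next. By the Bianchi identities, its electric and magnetic parts obey the Maxwell-like symmetric hyperbolic system \cite{r:f}. This system has the form (\ref{eq:sys}) with $B=-3$. Its source consists of derivatives of the Ricci tensor, which are $\OO(e^{\epsilon t})$ by Eqs. (\ref{eq:ein}). Integrating Eq. (\ref{eq:en}) with $j=0$ from $-\infty$ and interpolating shows that the Weyl tensor is $\OO(e^{\epsilon t})$. Therefore
\begin{equation}
R_{abcd}=g_{ac}g_{bd}-g_{ad}g_{bc}+\OO(e^{\epsilon t}).
\label{eq:riem}
\end{equation}

\subsection{\label{s:cc}Comoving coordinates}

We now show that every vacuum beginning can be written in the form (\ref{eq:syn}) with
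\begin{equation}
U=(\chi,\phi)=\OO(e^{\epsilon t}).
\label{eq:nf}
\end{equation}

For $\tau=t+w$, the equation $g^{ab}\nabla_{a}\tau\nabla_{b}\tau=-1$ reads $\D w=\Phi(t,y,\partial w)$. Here $\Phi(t,y,\xi)-(\sqrt{1+|\xi|^{2}}-1)$ tends to zero with all derivatives for $|\xi|\leq1$. Solve it by characteristics, with $w=0$ at an early time $t=s$. While $\partial w$ is small, the characteristics, $dy/dt=y-\Phi_{\xi}$, leave the ball through its boundary, so no boundary data are needed. Along them, the gradient $\xi$ and the Hessian $\mathsf{H}$ of $w$ obey
\[
\frac{d\xi}{dt}=-\xi+o(1),\qquad \frac{d\mathsf{H}}{dt}=-2\mathsf{H}+\mathsf{H}\Phi_{\xi\xi}\mathsf{H}+o(1)(1+|\mathsf{H}|).
\]
Both therefore stay small, uniformly in $s$, and no caustics form before a fixed time. By induction on $j\geq3$, $\partial^{j}w$ obeys a linear equation with damping $j+o(1)$ and source $o(1)$. After subtracting constants, a subsequence converges as $s\to-\infty$ to a solution with $dw=\oo(1)$. In particular $\tau/t\to1$.

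The field $u=-\nabla\tau=\D+\oo(1)$ is unit and geodesic. Its flow lines stay in the tube toward the past and tend to $y=0$. Write the expansion tensor of $u$ as $K=I+\kappa$, so that $\kappa=\oo(1)$. By Eq. (\ref{eq:riem}), the Riccati equation for $K$ becomes
\[
\nabla_{u}\kappa+2\kappa+\kappa^{2}=\OO(e^{\epsilon t}).
\]
Integration from $-\infty$ and interpolation give $\kappa=\OO(e^{\epsilon t})$.

The spatial metric $\gamma=g+d\tau^{2}$ satisfies $(\mathcal{L}_{u}-2)\gamma=2\kappa$, with an index of $\kappa$ lowered. On the components of spatial covariant 2-tensors, $\mathcal{L}_{u}-2$ acts as $u+\oo(1)$, and each $y$-derivative adds a unit of damping. Hence $(\mathcal{L}_{u}-2)\zeta=2\kappa$ has a solution $\zeta=\OO(e^{\epsilon t})$, obtained by integration from $-\infty$.

The metric $\hat\gamma=\gamma-\zeta$ then obeys $\mathcal{L}_{u}\hat\gamma=2\hat\gamma$. Its sectional curvatures scale as $e^{-2\tau}$ along the flow lines and are bounded, so they vanish. Let $y'$ be Cartesian coordinates for $\hat\gamma$ on the slices $\tau=\mathrm{const}$, centered on one fixed flow line. The flow acts by homotheties, so the axes can be chosen to make $x'=e^{-\tau}y'$ constant along $u$. On each slice, $\hat\gamma=|dy|^{2}+\oo(1)$. The new coordinates therefore cover $|y'|\leq r'$ at early times for any $r'<r$, and the change from $y$ to $y'$ is bounded with all derivatives. Renaming $(\tau,x')$ as $(t,x)$ gives Eqs. (\ref{eq:syn}) and (\ref{eq:nf}).

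\section{\label{s:mc}Matter creation}

\subsection{\label{s:gc}General considerations}

For the metric (\ref{eq:syn}), $\kappa=\frac12h^{-1}\D h$. The spatial components of the Einstein equations and the wave equation are
\begin{align}
\D\kappa+(3+\tr\kappa)(I+\kappa)+h^{-1}\mathrm{Ric}(h)&=h^{-1}(\partial\phi\otimes\partial\phi)+V(\phi)I,\label{eq:ev1}\\
\D^{2}\phi+(3+\tr\kappa)\D\phi-\Delta_{h}\phi+V'(\phi)&=0.\label{eq:ev2}
\end{align}
Here $\mathrm{Ric}(h)$ and $\Delta_{h}$ are computed with $y$-derivatives. Multiplying Eq. (\ref{eq:ev1}) by $2h$ and separating the linear terms gives
\begin{equation}
L(\D)U=\Lambda U+\mathcal{N}(U,\D U,\partial U,\partial^{2}U).
\label{eq:L}
\end{equation}
The function $\mathcal{N}$ is analytic and vanishes to second order at the origin. The operator $\Lambda$ has constant coefficients and contains only second $y$-derivatives. It acts separately on $\chi$ and $\phi$, and equals $\Delta$ on $\phi$. On the trace-free part of $\chi$, on its trace, and on $\phi$, respectively,
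\begin{equation}
L(s)=s(s+3),\qquad L(s)=s(s+6),\qquad L(s)=s(s+3)+m^{2}.
\label{eq:Ls}
\end{equation}
The only possible root with a positive real part is the simple root $\lambda$.

If $\lambda\leq0$, we only have to set $U_{0}=0$. Let $\lambda>0$, and let $\Gamma$ be the set of finite sums of the positive numbers $\lambda-j$, $j=0,1,\dots$. This set has finitely many elements below any bound. We seek a formal solution
\begin{equation}
U=\sum_{\nu\in\Gamma}e^{\nu t}U^{(\nu)}(t,y),
\label{eq:ser}
\end{equation}
where each $U^{(\nu)}$ is a polynomial in $t$ and $y$.

At order $\nu$, the term $\mathcal{N}$ involves only lower orders, and $\Lambda$ lowers the degree in $y$ by two. The coefficients $c_{\alpha}(t)$ of $y^{\alpha}$ in $U^{(\nu)}$ can thus be found in decreasing order of $|\alpha|$ from
\[
L(d/dt+\nu+|\alpha|)\,c_{\alpha}=\text{a known polynomial in }t.
\]
There is exactly one polynomial solution, unless $\nu+|\alpha|=\lambda$. In that case the constant term of the $\phi$-component is free, and we call it $P_{\alpha}$. The formal solutions therefore correspond one to one to the polynomials
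\[
P(x)=\sum_{|\alpha|<\lambda}P_{\alpha}x^{\alpha},
\]
and $a^{\lambda}P(x)$ is the part of $\phi$ that is exactly proportional to $a^{\lambda}$ at fixed $x$.

Two consequences of the recursion will be needed. Let $P_{d}$ be a homogeneous polynomial of degree $d<\lambda$, and put $\mu=\lambda-d$. Let $Q(y)=P_{d}(y)+(\text{lower degrees})$ be the unique polynomial of this form for which $e^{\mu t}Q$ solves $L(\D)\phi=\Delta\phi$.

First, adding $P_{d}$ to any $P$ leaves the orders $\nu<\mu$ unchanged, and it adds $(0,Q)$ to $U^{(\mu)}$.

Second, if $P_{d}\neq0$ is the highest homogeneous part of $P$, the series for $\phi$ starts with $e^{\mu t}Q(y)$. The series for $\chi$ has only nonlinear sources. It starts at order $2\mu$, with a coefficient independent of $t$.

\subsection{\label{s:cv}Exact solutions and the constraints}

Put $\nu_{1}=2\lambda+1$, and let $U_{*}$ be the part of the series (\ref{eq:ser}) with $\nu\leq\nu_{1}$. For $F=\sum F_{\alpha}(t)y^{\alpha}$ with continuous coefficients on $t\leq T$, and for $r_{*}\geq1$, define
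\[
|F|_{\nu}=\sum_{\alpha}r_{*}^{|\alpha|}\sup_{t\leq T}e^{-\nu t}|F_{\alpha}(t)|,\qquad
\|Z\|_{*}=|(1+y\cdot\partial)^{2}Z|_{\nu_{1}}+|(1+y\cdot\partial)\D Z|_{\nu_{1}}.
\]
Then $|FG|_{\nu+\nu'}\leq|F|_{\nu}|G|_{\nu'}$. The norm $\|Z\|_{*}$ controls the $|\cdot|_{\nu_{1}}$ norms of $Z$, $\D Z$, $\partial Z$ and $\partial^{2}Z$, and
\[
|\Lambda Z|_{\nu_{1}}\leq Cr_{*}^{-2}\|Z\|_{*}.
\]

On the coefficient of $y^{\alpha}$, $L(\D)$ is a product of two factors $d/dt+|\alpha|-s$ with $\mathrm{Re}\,s\leq\lambda$. Integration from $-\infty$ inverts each factor in the weighted supremum norm, with a bound $1/(\nu_{1}+|\alpha|-\lambda)\leq1/(1+|\alpha|)$. Hence $\|L^{-1}F\|_{*}\leq C|F|_{\nu_{1}}$, with $C$ independent of $r_{*}$ and $T$.

For $U=U_{*}+Z$, Eq. (\ref{eq:L}) follows from
\begin{equation}
Z=L^{-1}\big[\Lambda Z+\mathcal{N}(U_{*}+Z)-\mathcal{N}(U_{*})+\mathcal{R}\big],
\label{eq:fp}
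\end{equation}
where $\mathcal{R}=\Lambda U_{*}+\mathcal{N}(U_{*})-L(\D)U_{*}$. Choose $r_{*}$ so large that $L^{-1}\Lambda$ has norm at most $1/4$, and then let $T\to-\infty$.

Only exponents larger than $\nu_{1}$ occur in $\mathcal{R}$, so the product inequality gives $|\mathcal{R}|_{\nu_{1}}\to0$. The arguments of $\mathcal{N}$ tend to zero in $|\cdot|_{0}$, uniformly for $\|Z\|_{*}\leq1$. The Lipschitz constant of the nonlinear term on this ball thus tends to zero as well. For an early enough $T$, Eq. (\ref{eq:fp}) is therefore the fixed-point equation of a contraction.

Let $U_{P}=U_{*}+Z$ be its solution. On a tube of any radius $r<r_{*}$, Cauchy's estimates and Eq. (\ref{eq:L}) give $Z=\OO(e^{\nu_{1}t})$. By uniqueness of the fixed point, the result does not depend on $r_{*}$. Different polynomials give different $U_{P}$, because the series differ at an order $\nu\leq\lambda$. For $P\neq0$ of degree $d$, and $\mu=\lambda-d$,
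\begin{equation}
\phi=e^{\mu t}Q(y)+\OO(e^{(\mu+\epsilon)t}),\qquad \chi=\OO(e^{2\mu t}).
\label{eq:lead}
\end{equation}

The constraints remain to be verified. By Eq. (\ref{eq:ev1}), the difference between the Einstein and energy-momentum tensors has some energy density $\mathsf{c}$, some energy flux $\mathsf{j}$, and the stress $\mathsf{c}\gamma$. It is divergence free by Eq. (\ref{eq:ev2}) and the Bianchi identity. With the divergence and gradient of the slices, this means
\[
\D\mathsf{c}+\mathrm{div}\,\mathsf{j}=-2(\tr K)\,\mathsf{c},\qquad
\nabla_{\D}\,\mathsf{j}+\mathrm{grad}\,\mathsf{c}=-(\tr K)\,\mathsf{j}-K\mathsf{j}.
\]
In an orthonormal frame, this is a system (\ref{eq:sys}) with $S=0$ and $\beta=-4$. By Eq. (\ref{eq:en}) with $j=0$, a nonzero solution would grow without bound toward the past. Since $\mathsf{c}$ and $\mathsf{j}$ are bounded, they vanish. Thus $U_{P}$ solves Eqs. (\ref{eq:ein}), which proves the first half of (A).

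\section{\label{s:ee}The Einstein equations and the general vacuum beginning}

To show that no other vacuum beginning exists, we need a hyperbolic form of the equations. For a solution satisfying Eqs. (\ref{eq:syn}) and (\ref{eq:nf}), let $e_{0}=\D$. Let $e_{I}=(\delta_{I}^{i}+f_{I}^{i})\partial_{i}$ be the orthonormal frame that is parallel along $e_{0}$ and has $f\to0$ as $t\to-\infty$. It obeys
\begin{equation}
\D f_{I}^{i}=-\kappa_{IJ}(\delta_{J}^{i}+f_{J}^{i}).
\label{eq:fr}
\end{equation}
The connection forms $\omega_{ab}$ vanish on $e_{0}$. Put $k_{M}=\omega_{0M}$ and $n_{M}=\frac12\varepsilon_{MAB}\omega_{AB}$, with components $k_{ML}=k_{M}(e_{L})=-K_{ML}$ and $n_{ML}=n_{M}(e_{L})$.

Let $\doteq$ denote equality up to terms linear in the Ricci tensor or quadratic in the connection coefficients. The algebraic symmetries of the Weyl tensor give
\[
R_{0M0L}\doteq-\tfrac14\varepsilon_{MAB}\varepsilon_{LCD}R_{ABCD},\qquad
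\varepsilon_{MAB}R_{AB0L}\doteq\varepsilon_{LCD}R_{0MCD}.
\]
Substituting the second structure equation, we find
\begin{equation}
e_{0}k_{ML}\doteq-\varepsilon_{LCD}\,e_{C}n_{MD},\qquad e_{0}n_{ML}\doteq\varepsilon_{LCD}\,e_{C}k_{MD}.
\label{eq:mx}
\end{equation}
For each $M$, these have the principal part of the Maxwell equations (compare \cite{r:fs}). The Ricci tensor is given by Eqs. (\ref{eq:ein}). Together with Eq. (\ref{eq:fr}) and the first-order form of the wave equation, they give for $\Psi=(f,\,k+I,\,n,\,\phi,\,e_{0}\phi,\,e_{I}\phi)$ the system
\begin{equation}
\D\Psi+A^{I}(\delta_{I}^{i}+f_{I}^{i})\,\partial_{i}\Psi=F(\Psi).
\label{eq:sh}
\end{equation}
The $A^{I}$ are constant and symmetric, $|A^{I}\xi_{I}|\leq|\xi|$, and $F$ is smooth with $F(0)=0$. In this section, $\beta$ refers to $B=F'(0)$.

Let $U$ be a vacuum beginning in the form (\ref{eq:nf}). Take $\epsilon$ smaller than every element of $\Gamma$, so that $U_{P}=\OO(e^{\epsilon t})$ for all $P$. (For $\lambda\leq0$, $\Gamma$ is empty.) Suppose that
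\begin{equation}
Z=U-U_{P}=\OO(e^{\nu t})
\label{eq:Z}
\end{equation}
for some $P$ and some $\nu>0$. Integration of Eq. (\ref{eq:fr}) from $-\infty$ shows that the difference $Y$ of the two corresponding vectors $\Psi$ is also $\OO(e^{\nu t})$. Subtracting the two copies of Eq. (\ref{eq:sh}) has two consequences.

First, $Y$ solves a system (\ref{eq:sys}) with $S=0$. By Eq. (\ref{eq:en}) with $j=0$,
\begin{equation}
U=U_{P}\quad\text{at early times, if }\ \nu>\tfrac32+\beta.
\label{eq:uniq}
\end{equation}

Second, $Y$ solves the system with the constant coefficients $A^{i}$ and $B$, and with $S=\OO(e^{(\nu+\epsilon)t})$. Fix $j_{0}>\frac32+\beta$. For every $j\geq j_{0}$, Eq. (\ref{eq:en}) gives $\|\partial^{j}Y\|=O(e^{(\nu+\epsilon)t})$. Since $h^{ij}=(\delta_{I}^{i}+f_{I}^{i})(\delta_{I}^{j}+f_{I}^{j})$, the Sobolev inequality yields $\sup|\partial^{j}Z|=O(e^{(\nu+\epsilon)t})$ for these $j$. If $z_{\alpha}(t)$ are the Taylor coefficients of $Z$ at $y=0$, then
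\begin{equation}
Z=\sum_{|\alpha|<j_{0}}z_{\alpha}(t)y^{\alpha}+O(e^{(\nu+\epsilon)t}),
\label{eq:tay}
\end{equation}
and $z_{\alpha}=O(e^{(\nu+\epsilon)t})$ for $|\alpha|\geq j_{0}$. Subtracting the two copies of Eq. (\ref{eq:L}) gives
\begin{equation}
L(d/dt+|\alpha|)\,z_{\alpha}=\sum_{|\alpha'|=|\alpha|+2}\Lambda_{\alpha\alpha'}z_{\alpha'}+O(e^{(\nu+\epsilon)t}),
\label{eq:ode}
\end{equation}
with constant matrices $\Lambda_{\alpha\alpha'}$.

Let $\nu_{*}\geq\epsilon$ be the supremum of those $\nu$ for which Eq. (\ref{eq:Z}) holds with some $P$, and suppose that it is finite. Choose $0<\nu<\nu_{*}<\nu'<\nu+\epsilon$ so that $[\nu,\nu']$ contains no element of $\Gamma$ except possibly $\nu_{*}$. Take a $P$ for this $\nu$, and consider Eqs. (\ref{eq:ode}) in decreasing order of $|\alpha|$.

If the right-hand side is $O(e^{\nu't})$, then $z_{\alpha}$ is the sum of an $O(e^{\nu't})$ term and a solution of the homogeneous equation. The homogeneous solutions with exponents of real part below $\nu$ are excluded by Eq. (\ref{eq:Z}). By Eqs. (\ref{eq:Ls}), it follows that $z_{\alpha}=O(e^{\nu't})$, with one possible exception. If $\nu_{*}=\lambda-d$ for an integer $d$, the $\phi$-components with $|\alpha|=d$ may contain terms $b_{\alpha}e^{\nu_{*}t}$ with constant $b_{\alpha}$.

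In that case we replace $P$ by $P+\sum_{|\alpha|=d}b_{\alpha}x^{\alpha}$. By Sec. \ref{s:gc}, this removes the exceptional terms. It preserves Eq. (\ref{eq:Z}) and the bounds already found for $|\alpha|>d$. The descent then continues to $\alpha=0$, and Eq. (\ref{eq:tay}) gives $Z=O(e^{\nu't})$. By interpolation, Eq. (\ref{eq:Z}) holds with an exponent larger than $\nu_{*}$, which is a contradiction.

Thus $\nu_{*}=\infty$, and Eq. (\ref{eq:uniq}) completes the proof of (A).

\section{\label{s:cs}Curvature of the initial universe}

\subsection{\label{s:sf}Spatial flatness}

If $P$ is constant, the construction of Sec. \ref{s:mc} stays within the functions independent of $y$ with $\chi$ proportional to $I$. Then $U_{P}$ is a flat Friedmann universe.

Let $d\geq1$, and write $\pi=\D\phi$. Up to terms $\OO(e^{(2\mu+\epsilon)t})$, the Hamiltonian constraint and the Raychaudhuri equation read
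\[
{}^{(3)}\!R=-4\,\tr\kappa+\pi^{2}+|\partial\phi|^{2}+m^{2}\phi^{2},\qquad
(\D+2)\,\tr\kappa=-\pi^{2}+\tfrac12m^{2}\phi^{2}.
\]
Applying $\D+2$ to the first and using Eqs. (\ref{eq:sc}) gives, to the same accuracy,
\[
(\D+2)\,{}^{(3)}\!R=2\,\partial_{i}(\pi\,\partial_{i}\phi).
\]
By Eq. (\ref{eq:lead}), the terms of highest degree on the right are $\lambda e^{2\mu t}\Delta(P_{d}^{2})$. On these terms, which have degree $2d-2$, the operator $\D+2$ acts as multiplication by $2\lambda$. Hence
\begin{equation}
{}^{(3)}\!R=a^{2\mu}\Big[\tfrac12\Delta(P_{d}^{2})(y)+(\text{lower degrees})+o(1)\Big].
\label{eq:R}
\end{equation}
A nonnegative harmonic polynomial is constant, so $\Delta(P_{d}^{2})\neq0$, and the slices are not flat. For example, $P=b\cdot x$ gives ${}^{(3)}\!R\sim|b|^{2}a^{2\lambda-2}$.

This is not an effect of the slicing. The equation for $Q$ is
\begin{equation}
(\delta^{ij}-y^{i}y^{j})\partial_{i}\partial_{j}Q-(2\mu+4)\,y\cdot\partial Q+[\lambda(\lambda+3)-\mu(\mu+3)]\,Q=0.
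\label{eq:Q}
\end{equation}
After multiplication by $(1-|y|^{2})^{\mu}$, the first two terms become the divergence of $(1-|y|^{2})^{\mu}(\delta^{ij}-y^{i}y^{j})\partial_{j}Q$. The last coefficient is positive for $d\geq1$. Integration over the unit ball thus gives $\int(1-|y|^{2})^{\mu}Q\,dy=0$, so $Q$ has a zero inside this ball.

Suppose that $|\partial Q|\leq|\mu Q+y\cdot\partial Q|$ throughout the ball. Then $(1-|y|)|\partial Q|\leq\mu|Q|$, and Gronwall's inequality, started from that zero, would give $Q=0$. The opposite strict inequality therefore holds at some point. By Eq. (\ref{eq:lead}), $\nabla\phi$ is spacelike there at all early times. The Ricci tensor in Eqs. (\ref{eq:ein}) is then not isotropic for any observer, so the metric is not a Friedmann metric. Since nonconstant polynomials of degree less than $\lambda$ exist exactly when $\lambda>1$, (B) follows.

\subsection{\label{s:tf}Tidal forces}

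Let $P\neq0$. Write the tangent of a causal geodesic as $\ell=\mathcal{E}(e_{0}+v^{I}e_{I})$, with $|v|\leq1$. By Eq. (\ref{eq:lead}), the connection coefficients differ from their vacuum values by $O(e^{2\mu t})$. The momentum $\mathbf{p}=\mathcal{E}v$ and the position thus obey
\[
\frac{d\mathbf{p}}{dt}=-\mathbf{p}+O(e^{2\mu t})|\mathbf{p}|,\qquad \frac{dy}{dt}=y+v+O(e^{2\mu t}).
\]
Toward the past, the geodesic stays in the tube. Either it is comoving, or $e^{t}\mathbf{p}$ has a nonzero limit. In the second case, $\mathcal{E}$ is comparable to $1/a$ and the geodesic is incomplete. Moreover, $v$ tends to a unit vector $v_{\infty}$ and $y\to-v_{\infty}$. A dense set of directions $v_{\infty}$ is obtained by starting null geodesics at sufficiently early times.

Along such a null geodesic, Eqs. (\ref{eq:ein}) and (\ref{eq:lead}) give
\begin{equation}
R_{ab}\ell^{a}\ell^{b}=(\ell^{a}\nabla_{a}\phi)^{2}=\mathcal{E}^{2}a^{2\mu}\,[\mu Q(-v_{\infty})+o(1)]^{2}.
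\label{eq:Rll}
\end{equation}
The polynomial $Q$ does not vanish identically on the unit sphere. Otherwise $Q=(1-|y|^{2})^{j}Q_{1}$, with $j\geq1$ and $Q_{1}$ not identically zero on the sphere. Dividing Eq. (\ref{eq:Q}) by $(1-|y|^{2})^{j-1}$ and setting $|y|=1$ would then give $4j(j+\mu)Q_{1}=0$ there, which is impossible. For $\mu<1$, the component (\ref{eq:Rll}) therefore diverges as $a^{2\mu-2}$ along some null geodesics.

Conversely, let $N$ be a unit future timelike vector that is parallel along a causal geodesic. Its component $N^{0}$ along $e_{0}$ satisfies $|dN^{0}/dt|\leq[1+O(e^{2\mu t})]N^{0}$, so $N^{0}=O(1/a)$. The Lorentz transformation from $(e_{0},e_{I})$ to a parallel frame containing $N$ acts on bivectors with norm at most $2N^{0}$. In the comoving frame, the Riemann tensor differs from the Lorentz-invariant tensor in Eq. (\ref{eq:riem}) by $O(a^{2\mu})$. In the parallel frame, the difference is thus $O(a^{2\mu-2})$, which is bounded for $\mu\geq1$.

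For the extension, recall that $g_{0}$ is the metric induced by $|dy|^{2}-da\,dz$ on the half $a>0$ of the hyperboloid $|y|^{2}-az=1$. Since $|y|=1$ at $a=0$, the tube contains a one-sided neighborhood of this whole null hypersurface. On the tube,
\[
g-g_{0}=\chi_{ij}\,(dy^{i}-y^{i}da/a)(dy^{j}-y^{j}da/a).
\]
By Eq. (\ref{eq:lead}), the derivatives of order $j$ in $(a,y)$ are $O(a^{2\mu-2-j})$ for the components of this tensor and $O(a^{\mu-j})$ for $\phi$. If $\mu>2$, setting $g=g_{0}$ and $\phi=0$ for $a\leq0$ thus gives a $C^{2}$ solution. This proves (C).

\subsection{\label{s:in}The infinite universe}

Under the hypothesis of (D), the case $\lambda<0$ follows from (A) and the last paragraph of this subsection. Let $\lambda>0$.

Take $\Psi=(\phi,e_{0}\phi,e_{I}\phi)$ as in Sec. \ref{s:mo}, now on all of space. Redefine $E$ as the supremum of the former $E$ over all the tubes, and put $X=\sup_{x}|\Psi|+E$. For any $\theta>0$, the Landau--Kolmogorov inequality on $\mathbb{R}^{3}$ gives
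\begin{equation}
\sup_{x}|\partial^{j}\Psi|\leq\theta\sup_{x}|\Psi|+C_{\theta}E,\qquad 1\leq j\leq M-2.
\label{eq:lk}
\end{equation}
This is the step that has no analogue on a single tube. It shows that $X$ controls the $H^{M}$ norm on every tube, so Eq. (\ref{eq:top}) still holds. It also turns Eq. (\ref{eq:sys}), along each comoving line, into
\[
\D\Psi=B\Psi+O\big([\theta+\delta(t)]X+C_{\theta}E\big).
\]
The only eigenvalue of $B$ outside the open left half-plane is $\lambda$.

For any $\nu\in(0,\lambda)$, let $X_{\eta}$ be the supremum over $t\leq T$ of $X/(e^{\nu(t-T)}+\eta)$. Integrating the stable part from $-\infty$ and the unstable part from $T$ gives
\[
X_{\eta}\leq C+C\,[\theta+C_{\theta}\,\delta(T)^{1/2}]\,X_{\eta},
\]
where $C$ depends on $\nu$ but not on $\eta$, $\theta$ or $T$. We choose $\theta$ small, then $T$ early, and let $\eta\to0$. It follows that $\phi=O(e^{\nu t})$ for every $\nu<\lambda$.

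Statement (A) thus applies to every tube. Since $\tau/t\to1$ in Sec. \ref{s:cc}, Eq. (\ref{eq:lead}) forces $P=0$ or $\mu=\lambda$. In both cases $P$ is constant.

Each tube is therefore a flat Friedmann universe at sufficiently early times. Let $t_{1}$ be a time before which future-directed causal curves cannot enter any of the slightly narrower tubes through their sides. By uniformity, such a time exists. Every point with $t<t_{1}$ then lies in the domain of dependence of an early Friedmann slice of its own tube. Uniqueness for the Cauchy problem \cite{r:cbg} gives (D).

\subsection{\label{s:pi}Physical implications}

By Sec. \ref{s:tf}, the comoving geodesics of $U_{P}$ with $P\neq0$ are its only past-complete timelike geodesics. They are thus intrinsic, and the coordinates in Eqs. (\ref{eq:syn}) and (\ref{eq:nf}) are fixed up to a shift of time and a Euclidean motion. If $n$ is the largest integer below $\lambda>0$, a vacuum beginning is specified by $\binom{n+3}{3}$ numbers, of which at most seven reflect the choice of coordinates. No free function remains, and in particular there are no freely specifiable gravitational waves.

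For a slow-roll maximum, and more generally for $-4H^{2}<V''<0$, one has $0<\lambda<1$. Homogeneity, isotropy and flatness then follow from the initial vacuum alone. Unless the vacuum never decays, however, the beginning has infinite tidal forces, and no inhomogeneity can remove them. Within this class of solutions, this confirms the expectation expressed in \cite{r:glq}. For $d=0$, the condition $\mu\geq1$ is the criterion of \cite{r:yq}.

For a constant $P$, the leading terms of the density and pressure are
\[
\rho=3-\tfrac32\lambda P^{2}a^{2\lambda},\qquad p=-3+\tfrac12\lambda(2\lambda+3)P^{2}a^{2\lambda}.
\]
The quadratic dependence on $a$ considered in \cite{r:ts}, with the ratio $-5/3$ between the second derivatives of $p$ and $\rho$, is the case $\lambda=1$. This is the smallest $\lambda$ at which the vacuum can decay with finite tidal forces, and the largest at which flatness is forced.

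For $V''<-4H^{2}$, a finite initial density and the vacuum equation of state are compatible with curved, inhomogeneous slices. Such beginnings can have finite tidal forces exactly when $V''\leq-10H^{2}$. For $V''<-18H^{2}$, some of them continue into the exact vacuum beyond $a=0$. By (D), none of them can be part of an infinite universe that approaches the vacuum uniformly.

\section{Conclusions}

For a scalar field with an analytic potential, every universe that begins in the vacuum is determined, throughout the region seen by an observer, by one polynomial of degree less than $\lambda$. Every such polynomial occurs. Its degree decides both whether space is flat and whether the tidal forces at $a=0$ are finite. Spatial flatness, previously inferred within the Friedmann equations, holds without any symmetry assumption exactly when $V''\geq-4H^{2}$. For $V''\neq0$, it also holds whenever the vacuum is approached uniformly in an infinite space.

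The approach to the vacuum, with all derivatives, is a hypothesis of these results and has not been derived from a bound on the density alone. At the integer values $\lambda=0,1,2,\dots$, statements (A)--(C) leave out solutions that approach the vacuum more slowly than every power of $a$. The condition $\mu>2$ for a $C^{2}$ extension has only been shown to be sufficient.

\end{document}
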